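\documentclass[12pt]{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{longtable}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BX}{\overline{X}}
\newcommand{\te}{\tilde e}
\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}

\DeclareMathOperator{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\cdim}{\mathrm{cdim}}
\DeclareMathOperator{\Hom}{\mathrm{Hom}}

\title{Quadratic forms with prescribed $J$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $J$-invariant governs which projective homogeneous varieties are generically
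split \cite{PS12}. Steenrod operations restrict its values, and for quadratic
forms Vishik asked whether there are any other restrictions. To every set $D$
allowed by the Steenrod operations we attach an explicit form in characteristic
different from $2$. We show that its $J$-invariant always contains $D$, and that
it equals $D$ under a condition on binary digits which does not bound the
dimension. This determines, for every $n$, the largest $J$-invariant of a form
from $I^n$ in each dimension, and all $J$-invariants of forms from $I^n$ of
dimension at most $2^{n+2}$. The earlier computations \cite{LSZ26} concern
dimensions below $2^{n+1}$. We do not settle Vishik's question in full.
\end{abstract}

\section{Chow rings of orthogonal Grassmannians}

\begin{ntt}\label{n:chow}
All fields have characteristic different from $2$, and $\Ch^*$ stands for the Chow
ring with $\ff_2$-coefficients. Let $q$ be a non-degenerate quadratic form of
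dimension $2N+2$ over a field $F$ with trivial discriminant, that is,
$q\in I^2(F)$. Let $X$ be a component of the variety of maximal totally isotropic
subspaces of $q$, and let $\BX$ be $X$ over an algebraic closure. Forms of
dimension $2N+1$ give the same varieties, so we do not treat them separately.

The tautological projective bundle over $X$ maps to the quadric of $q$. For
$1\le i\le N$ pull back to this bundle the class of an $(N-i)$-dimensional linear
subspace of the split quadric, and push it forward to $\BX$. This gives a class
$e_i$ of codimension $i$. A class on $\BX$ is \emph{rational} if it comes from $X$.
As in \cite[\S88]{EKM08} we set
$$
J(q)=\{i\mid e_i\in\Ch^i(\BX)\text{ is not rational}\}.
$$
In terms of the tuple $(j_1,\ldots,j_r)$ of \cite{PSZ08} this is the set of all
$2^s(2m-1)$ with $0\le s<j_m$. The following facts are due to Vishik \cite{Vi05};
see also \cite[\S\S86--89]{EKM08}.
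\begin{enumerate}
\item[(a)] The products $e_I=\prod_{i\in I}e_i$, $I\subset\{1,\ldots,N\}$, form a
basis of the free abelian group $\CH^*(\BX)$, and the Galois group fixes them.
Modulo $2$ one has $e_i^2=e_{2i}$, and the Steenrod operations are given by
$S^l(e_i)=\binom il e_{i+l}$. Here $e_i=0$ for $i>N$.
\item[(b)] The rational classes in $\Ch^*(\BX)$ are spanned by the $e_I$ with
$I\cap J(q)=\emptyset$.
\item[(c)] The set $J(q)$ depends only on the Witt class of $q$.
\end{enumerate}
\end{ntt}

\begin{ntt}[Admissible sets]
A finite set $D$ of positive integers is \emph{admissible} if $i\in D$ whenever
$i\ge1$, $i+l\in D$ and $\binom il$ is odd. By (a) the set $J(q)$ is admissible.
Vishik asked in \cite[\S5]{Vi05} whether every admissible subset of
$\{1,\ldots,N\}$ arises from a form of dimension $2N+2$.

For forms from $I^n$ the following is known. Harvey and Karpenko computed $J(q)$
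in dimension $2^n+2^{n-1}$ and for generic forms of dimension less than $2^{n+1}$
(see the account in \cite[1.1.1]{LSZ26}). Lavrenov, Sechin and Zhykhovich computed
it in characteristic $0$ for all forms of dimension less than $2^{n+1}$. They also
showed that in dimension $2^{n+1}$ it detects isotropy
\cite[Theorems~1.1 and~1.3]{LSZ26}.
\end{ntt}

\begin{ntt}[Definition of $\preceq$]
For an integer $j\ge0$ let $B(j)$ be the set of positions of the ones in its binary
expansion, so that $j=\sum_{b\in B(j)}2^b$. We write $r\subset j$ if
$B(r)\subset B(j)$. By Lucas' theorem this means that $\binom jr$ is odd. Let
$\alpha(j)$ be the number of elements of $B(j)$, and $\alpha_p(j)$ the number of
those less than $p$. For positive integers $i$, $j$ put
$$
i\preceq j\quad\Longleftrightarrow\quad i\le j\ \text{ and }\
\alpha_p(j)\le\alpha_p(i)\text{ for all }p.
$$
This is a partial order, and $2^{\alpha(j)}-1\preceq j$ for every $j$.
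\end{ntt}

\begin{lem}\label{lem:order}
A finite set $D$ of positive integers is admissible if and only if $i\preceq j$ and
$j\in D$ imply $i\in D$.
\end{lem}
\begin{proof}
Call the passage from $i$ to $i+l$ with $l\subset i$ a \emph{move}. It doubles some
of the summands $2^b$ of $i$. So $i+l$ is congruent modulo $2^p$ to a sum of at most
$\alpha_p(i)$ powers of $2$, and $i\preceq i+l$.

Conversely, let $i\preceq j$ and $i\ne j$. We show by induction on $j-i$ that a
chain of moves leads from $i$ to $j$. At the lowest position $g$ where $i$ and $j$
differ, their digits are $1$ and $0$ respectively. Let $h>g$ be the first position
where the pair of digits is not $(1,0)$. Then $\alpha_h(j)<\alpha_h(i)$ and
$j-i=2^g+2^hH$ with $H\ge0$. If $H=0$, one move suffices.

Let $H>0$. If $h\notin B(i)$, the move from $i$ to $i+2^{h-1}$ lowers $\alpha_h$ by
one and preserves the other $\alpha_p$. Hence $i+2^{h-1}\preceq j$. Otherwise
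$h\in B(j)$, there is a move from $j-2^{h-1}$ to $j$, and in the same way
$i\preceq j-2^{h-1}$. In both cases induction applies.
\end{proof}

\begin{ntt}\label{n:mtl}
We need the Main Tool Lemma of Vishik \cite{Vi07}, in the version for any
characteristic different from $2$ due to Fino
\cite[Theorem~1.1 and Proposition~2.1]{Fi13}. Since $\CH^*(\BX)$ is torsion free,
it reads as follows. Let $Q$ be a smooth projective quadric of dimension $d>0$, and
let $y\in\Ch^c(\BX)$ be rational over $F(Q)$. If $c<d/2$, then $y$ is rational over
$F$. If $c=[(d+1)/2]+l$ with $l\ge0$, then $S^l(y)+yz$ is rational over $F$ for
some $z\in\Ch^l(\BX)$.
\end{ntt}

\begin{lem}\label{lem:descent}
Let $q\in I^2(F)$, and let $\pi$ be an $(m+1)$-fold Pfister form over $F$, $m\ge1$.
\begin{enumerate}
\item If $[L:F]\le2$ and $c\notin J(q_L)$, then $2c\notin J(q)$.
\item If $c<2^m-1$ and $c\notin J(q_{F(\pi)})$, then $c\notin J(q)$.
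\item If $w\ge1$ and $2^mw+2^m-1\notin J(q_{F(\pi)})$, then
$2^{m+1}w+2^m-1\notin J(q)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \ref{n:chow}(c) we may assume that $N$ is large.

1. The case $L=F$ is clear. Otherwise choose a cycle on $X_L$ representing $e_c$
modulo $2$. Take its Weil transfer \cite{Ka00} and pull it back along the diagonal
map $X\to R_{L/F}X_L$. Over the algebraic closure the result is the product of the
cycle and its conjugate, that is, $e_c^2=e_{2c}$.

2. The quadric of $\pi$ has dimension $2(2^m-1)$, so \ref{n:mtl} applies.

3. Put $l=2^mw$ and $c=l+2^m-1$. Then $l\subset c$, and by \ref{n:mtl} the class
$e_{c+l}+e_cz$ is rational for some $z\in\Ch^l(\BX)$. As $0<l<c$, the product $e_cz$
is a sum of basis elements $e_I$ with $|I|\ge2$. It remains to use \ref{n:chow}(b).
\end{proof}

\section{Sums of Pfister forms}

\begin{ntt}[Definition of $q_D$]\label{n:form}
Let $k$ be an algebraically closed field and $k_0=k(t)$. Fix a set
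$D\subset\{1,\ldots,N\}$, elements $x_j\in k_0^\times$ for $j\in D$, a field
$F\supset k_0$, and elements $y_0,y_1,\ldots\in F^\times$ (only finitely many will
occur). Put
$$
y^r=\prod_{b\in B(r)}y_b,\qquad
c_r=\prod_{j\in D,\ r\subset j}x_j,\qquad
q_D=\mathop{\perp}_{r=0}^{N}\ y^r\langle1,c_r\rangle .
$$
This form has dimension $2N+2$. For $j\in D$ consider also the
$(\alpha(j)+1)$-fold Pfister form
$$
\pi_j=\langle1,x_j\rangle\otimes\bigotimes_{b\in B(j)}\langle1,y_b\rangle .
$$
Signs play no role, since $-1$ is a square.
\end{ntt}

\begin{lem}\label{lem:witt}
In the Witt ring of $F$ one has $q_D=\sum_{j\in D}\pi_j$.
\end{lem}
\begin{proof}
By Tsen's theorem $I^2(k_0)=0$, so $c\mapsto\langle1,c\rangle$ is a homomorphism
from $k_0^\times$ to the Witt group of $k_0$. Now sum the equalities
$\pi_j=\sum_{r\subset j}y^r\langle1,x_j\rangle$ over $j\in D$.
\end{proof}

\begin{ntt}[Definition of $f_i$]
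Choose $\nu$ with $2^\nu>N$, and set $R=\ff_2[t_0,\ldots,t_{\nu-1}]$ and
$\tau_r=\sum_{b\in B(r)}t_b$. For $1\le i\le N$ let
$$
f_i(u)=\prod_{0\le s<i}(u+\tau_s)\in R[u].
$$
The factorization of these interpolation polynomials into additive ones, used in
the next proof, is familiar from the theory of Carlitz polynomials; cf.\ \cite{Go96}.
\end{ntt}

\begin{lem}\label{lem:sum}
Let $1\le i,j\le N$. If $\sum_{r\subset j}f_i(\tau_r)\ne0$, then $i\preceq j$.
\end{lem}
\begin{proof}
We have $i\le j$, because $f_i(\tau_r)=0$ for $r<i$. The roots of
$P_b(u)=\prod_{s<2^b}(u+\tau_s)$ form a group, so $P_b$ is additive. Moreover,
$P_b(t_c)=0$ for $c<b$. For $b\in B(i)$ let $i(b)$ be the sum of the $2^c$ with
$c\in B(i)$, $c>b$. The intervals $[i(b),i(b)+2^b)$ partition $[0,i)$. Hence for
$r\subset j$ with binary digits $r_c$ we get
$$
f_i(\tau_r)=\prod_{b\in B(i)}P_b(\tau_r+\tau_{i(b)})
=\prod_{b\in B(i)}\Big(P_b(\tau_{i(b)})+\sum_{c\in B(j),\ c\ge b}r_cP_b(t_c)\Big).
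$$
Expand the product and sum over all values $r_c\in\{0,1\}$, $c\in B(j)$. A monomial
that misses one of the $r_c$ contributes zero. So if the sum is non-zero, there is
an injection $B(j)\to B(i)$ sending each $c$ to some $b\le c$. This gives
$\alpha_p(j)\le\alpha_p(i)$ for all $p$.
\end{proof}

\begin{ntt}\label{n:generic}
In this paragraph and the next two lemmas we take
$$
F=k_0(y_0,\ldots,y_{\nu-1}),\qquad x_j=t-a_j,
$$
where the $y_b$ are independent variables and the $a_j\in k$ are distinct.

Let $V_r$ be the plane $\langle1,c_r\rangle$ over $k_0$, and $V=\perp_{r=0}^NV_r$.
The discriminant of $V$ is $\prod_jx_j^{2^{\alpha(j)}}$, which is a square. Over
$k_1=k_0(\sqrt{x_j}\mid j\in D)$ each $V_r$ has two isotropic lines $\ell_r^0$ and
$\ell_r^1$. For $\ep=(\ep_0,\ldots,\ep_N)\in\ff_2^{N+1}$ put
$E_\ep=\bigoplus_r\ell_r^{\ep_r}$. Let $X_0$ be the component of the maximal
orthogonal Grassmannian of $V$ containing $E_0$. It is defined over $k_0$, and it
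contains $E_\ep$ exactly for $\ep$ in the group
$$
\EE=\{\ep\mid\textstyle\sum_r\ep_r=0\}.
$$
The automorphism of $k_1$ that changes the sign of $\sqrt{x_j}$ alone takes $E_\ep$
to $E_{\ep+\gamma_j}$, where $\gamma_j\in\EE$ is the indicator vector of the set
$\{r\mid r\subset j\}$.

The group $A=\mu_2^\nu$ acts on $V_r$ through the product of the coordinate
characters numbered by $B(r)$. This action preserves $X_0$ and fixes all $E_\ep$.
We use $A$-equivariant Chow rings \cite{EG98,To99}. Over any extension of $k$ the
ring $\Ch_A^*$ of a point is $R$, and the character of $V_r$ has first Chern class
$\tau_r$. Put $M=\Ch_A^*((X_0)_{k_1})$. For $z\in M$ denote by $z(\ep)\in R$ its
restriction to the point $E_\ep$.

The subspace $U_i=\bigoplus_{r\ge i}\ell_r^0$ is totally isotropic and $A$-stable.
Applying the construction of \ref{n:chow} to the equivariant class of $\PP(U_i)$,
we obtain a lift $\te_i\in M$ of $e_i$. We write $\te_I=\prod_{i\in I}\te_i$.
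\end{ntt}

\begin{lem}\label{lem:values}
The classes $\te_I$ generate the $R$-module $M$, and
$$
\te_i(\ep)=\sum_{r:\ \ep_r=0}f_i(\tau_r).
$$
The functions $\ep\mapsto\te_I(\ep)$ form a basis of the space of functions on
$\EE$ with values in the fraction field $K$ of $R$.
\end{lem}
\begin{proof}
Over $k_1$ the group $A$ acts through a split maximal torus. Therefore the Bruhat
cells are $A$-stable, and $M$ is generated over $R$ by the equivariant Schubert
classes. Their images form a basis of $\Ch^*(\BX_0)$, so
$M/(t_0,\ldots,t_{\nu-1})M=\Ch^*(\BX_0)$. The first claim follows from the graded
Nakayama lemma.

By base change $\te_i(\ep)$ is the push-forward to the point of the restriction
$\xi$ of $[\PP(U_i)]$ to $\PP(E_\ep)$. Since the $\tau_r$ are distinct, the
localization formula on this projective space gives
$$
\te_i(\ep)=\sum_r\frac{\xi_r}{\prod_{s\ne r}(\tau_r+\tau_s)},
$$
where $\xi_r$ is the restriction of $\xi$ to the point $\ell_r^{\ep_r}$. This point
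lies in $\PP(U_i)$ only if $\ep_r=0$ and $r\ge i$; otherwise $\xi_r=0$. In that case
$\xi_r$ is the top Chern class of $\Hom(\ell_r^0,(\ell_r^0)^\perp/U_i)$, the normal
space of $\PP(U_i)$ in the quadric. The quotient $(\ell_r^0)^\perp/U_i$ is the sum
of the lines $\ell_s^1$ with $s\ne r$ and $\ell_s^0$ with $s<i$. Thus
$\xi_r=f_i(\tau_r)\prod_{s\ne r}(\tau_r+\tau_s)$. As $f_i(\tau_r)=0$ for $r<i$,
the formula follows.

Finally, use $\ep_1,\ldots,\ep_N$ as coordinates on $\EE$. The function $\te_i$
depends only on $\ep_i,\ldots,\ep_N$, and it changes by $f_i(\tau_i)\ne0$ when
$\ep_i$ changes. By descending induction on $i$, the $\te_I$ with
$I\subset\{i,\ldots,N\}$ form a basis of the functions of $\ep_i,\ldots,\ep_N$.
\end{proof}

\begin{lem}\label{lem:lower}
In the situation of \ref{n:generic}, if $D$ is admissible, then $D\subset J(q_D)$.
\end{lem}
\begin{proof}
The vectors $\gamma_j$, $j\in D$, are linearly independent, since the last non-zero
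coordinate of $\gamma_j$ has number $j$. So the functions $\EE\to K$ invariant under
translation by all $\gamma_j$ form a space of dimension $2^{N-|D|}$. By
Lemma~\ref{lem:values},
$$
\te_i(\ep+\gamma_j)-\te_i(\ep)=\sum_{r\subset j}f_i(\tau_r).
$$
If $i\notin D$ and $j\in D$, this vanishes by Lemmas~\ref{lem:order}
and~\ref{lem:sum}. Hence the $2^{N-|D|}$ linearly independent functions $\te_I$ with
$I\cap D=\emptyset$ are invariant. They therefore form a basis of the invariant
functions.

Let $X$ be the variety associated with $q_D$. The form $q_D$ is the twist of $V$ by
the $A$-torsor that extracts the square roots of the $y_b$. So $X$ is the generic
fibre of $(X_0\times\mathbb G_m^\nu)/A\to\mathbb G_m^\nu/A$. By homotopy invariance
and localization the composition
$$
\Ch_A^*(X_0)=\Ch_A^*(X_0\times\mathbb A^\nu)\to
\Ch_A^*(X_0\times\mathbb G_m^\nu)\to\Ch^*(X)
$$
is surjective. Followed by the map to $\Ch^*(\BX)=\Ch^*(\BX_0)$, it becomes the map
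that forgets the action and extends scalars. Consequently, every rational class on
$\BX$ is the image of a class $z\in M$ defined over $k_0$.

Such a class has equal restrictions to Galois conjugate points, so the function
$z(\ep)$ is invariant. Write $z=\sum\rho_I\te_I$ with $\rho_I\in R$. Since the
functions $\te_I$ are linearly independent, $\rho_I=0$ whenever $I$ meets $D$. Thus
the image of $z$ is a combination of the $e_I$ with $I\cap D=\emptyset$. In
particular, it is not $e_i$ with $i\in D$.
\end{proof}

\begin{ntt}[Condition $(*)$]\label{n:star}
A positive integer $i$ can be written uniquely as
$$
i=2^si_0,\qquad i_0=2^{m+1}w+2^m-1,\qquad s\ge0,\ m\ge1,\ w\ge0.
$$
Here $i_0$ is the odd part of $i$, and $m$ is the number of ones at the end of its
binary expansion. We say that $i\notin D$ \emph{satisfies $(*)$} if for every
$j>i_0$ with $2^sj\in D$
\begin{equation}\tag{$*$}
j\equiv-1\pmod{2^{m+1}}\qquad\text{or}\qquad2^{\alpha(j)}>2^m(w+1).
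\end{equation}
\end{ntt}

\begin{lem}\label{lem:upper}
For any data as in \ref{n:form}, if $i\notin D$ satisfies $(*)$, then
$i\notin J(q_D)$.
\end{lem}
\begin{proof}
Over $F(\sqrt{y_0})$ the forms $\pi_j$ with odd $j$ are hyperbolic. So by
Lemma~\ref{lem:witt} the form $q_D$ becomes Witt equivalent to the form attached to
the set $\{j\mid2j\in D\}$ and the elements $x_{2j}$ and $y_1,y_2,\ldots$ Using
Lemma~\ref{lem:descent}(1) and induction on $s$, we reduce to the case $s=0$.

Put $c=2^mw+2^m-1$. If $w>0$, let $F'$ be the function field of
$\pi=\bigotimes_{b=0}^m\langle1,y_b\rangle$; if $w=0$, let $F'=F$. Let $F''$ be
obtained from $F'$ by passing successively to the function fields of all $\pi_j$
with $j\in D$ and $2^{\alpha(j)}>c+1$.

Every $\pi_j$ with $j>i$ is hyperbolic over $F''$. Indeed, by $(*)$ we only have to
consider $j\equiv-1\pmod{2^{m+1}}$. Then $\pi_j$ is divisible by $\pi$ if $w>0$,
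and $2^{\alpha(j)}>2^m=c+1$ if $w=0$.

Apply Lemma~\ref{lem:witt} to the set $D\cap\{1,\ldots,i-1\}$. It shows that over
$F''$ the form $q_D$ is Witt equivalent to a form
$\perp_{r<i}y^r\langle1,c_r'\rangle$ of dimension $2i$. The latter contains the
subform $\perp_{r<2^{m+1}w}\langle y^r\rangle$, which is a multiple of $\pi$ and so
is hyperbolic over $F''$. The anisotropic part of $(q_D)_{F''}$ therefore has
dimension at most
$$
2i-2^{m+1}w=2c.
$$
By \ref{n:chow}(c) we get $c\notin J((q_D)_{F''})$, and then
$c\notin J((q_D)_{F'})$ by Lemma~\ref{lem:descent}(2). If $w=0$, we are done.
Otherwise apply Lemma~\ref{lem:descent}(3).
\end{proof}

\begin{lem}\label{lem:onezero}
Let $D$ be admissible and $i\notin D$. If the binary expansion of the odd part of
$i$ has at most one zero, then $i$ satisfies $(*)$.
\end{lem}
\begin{proof}
In this case $w=2^v-1$ with $v\ge0$. Thus $\alpha_p(i_0)=p$ for $p\le m$, and
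$\alpha_p(i_0)=\min(p-1,m+v)$ for $p>m$. Suppose that $j$ violates $(*)$. Then
$j>i_0$, there is a zero among the last $m+1$ digits of $j$, and $\alpha(j)\le m+v$.
It follows that $i_0\preceq j$. Hence $i\preceq2^sj\in D$, which contradicts
Lemma~\ref{lem:order}.
\end{proof}

\section{Values of the $J$-invariant}

By a \emph{gap} of an admissible set $D\subset\{1,\ldots,N\}$ we mean a minimal
element of $\{1,\ldots,N\}\setminus D$ with respect to $\preceq$. For $n\ge2$ put
$$
D_n(N)=\{j\mid1\le j\le N,\ \alpha(j)\ge n-1\}.
$$
This set is admissible by Lemma~\ref{lem:order}.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic different from $2$, and let
$D\subset\{1,\ldots,N\}$ be admissible. There exist a field extension $F/k$ and a
form $q\in I^2(F)$ of dimension $2N+2$ with the following properties:
\begin{enumerate}
\item $D\subset J(q)$;
\item $q\in I^n(F)$ for every $n$ with $D\subset D_n(N)$;
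\item $J(q)=D$ if all gaps of $D$ satisfy $(*)$. This holds, in particular, if the
odd part of every gap has at most one zero in its binary expansion.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $k$ is algebraically closed. Take $q=q_D$ over the field of
\ref{n:generic}. Property 1 is Lemma~\ref{lem:lower}, and property 2 follows from
Lemma~\ref{lem:witt}.

If $J(q)\ne D$, then $J(q)$ contains a gap of $D$, because $J(q)$ is admissible and
contains $D$. So property 3 follows from Lemmas~\ref{lem:upper}
and~\ref{lem:onezero}.
\end{proof}

\begin{rem}\mbox{}
\begin{itemize}
\item If $N\in D$, then $q$ is anisotropic by property 1 and \ref{n:chow}(c).
\item Property 3 imposes no condition on $N$ or on the number of gaps.
\item We do not know whether $J(q_D)=D$ for every admissible $D$. The proof of
Lemma~\ref{lem:lower} shows that the classes $\te_i$ with $i\notin D$ are always
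Galois invariant. Their descent from $k_1$ to $k_0$ would give a positive answer to
Vishik's question in full.
\end{itemize}
\end{rem}

\begin{thm}\label{thm:table}
Let $k$ be a field of characteristic different from $2$, and let $n\ge2$. The sets
$J(q)$, where $q$ runs over the forms of dimension $2N+2$ over all extensions of
$k$, are described as follows.

\medskip

\begin{longtable}{l|l|l}
forms&dimension&values of $J(q)$\\\hline
$q\in I^n$&any&subsets of $D_n(N)$; the set $D_n(N)$ itself occurs\\
$q\in I^n$&$\le2^{n+2}$&exactly the admissible subsets of $D_n(N)$\\
$q\in I^2$&$\le74$&exactly the admissible subsets of $\{1,\ldots,N\}$
\end{longtable}
\end{thm}
\begin{proof}
\emph{First row.} A form $q\in I^n$ becomes hyperbolic over a tower of function
fields of $n$-fold Pfister forms. By Lemma~\ref{lem:descent}(2) all elements of
$J(q)$ are at least $2^{n-1}-1$; this is well known, cf.\
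\cite[Proposition~2.7]{LSZ26}. If $j\in J(q)$, then $2^{\alpha(j)}-1\in J(q)$ by
Lemma~\ref{lem:order}. Hence $J(q)\subset D_n(N)$.

Now let $D\subset D_n(N)$ be admissible, and let $i$ be a gap of $D$ with
$\alpha(i)<n-1$. Then $2^{\alpha(i)}-1\notin D$, so $i=2^{\alpha(i)}-1$, and $i$
satisfies $(*)$ by Lemma~\ref{lem:onezero}. For $D=D_n(N)$ there are no other gaps,
and Theorem~\ref{thm:main} applies.

\emph{Second row.} Here $N<2^{n+1}$, and it remains to check $(*)$ for a gap $i$
with $\alpha(i)\ge n-1$. Write all numbers with $n+1$ binary digits. Then $i$ and
the elements of $D$ have at most two zeros. By Lemma~\ref{lem:onezero} we may assume
that $i$ is odd, its leading digit is $1$, and it has two zeros, at positions
$m<m'$. Then $i<2^{n+1}-2^m-1$, so $2^m(w+1)=(i+2^m+1)/2<2^n$.

Let $j\in D$ and $j>i$. If $\alpha(j)\ge n$, the second alternative in $(*)$ holds.
Otherwise $j$ has two zeros, at positions $r<r'$, and $j>i$ forces $r'\le m'$. If
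also $r\le m$, then $i\preceq j$, which is impossible. So $r>m$, and the first
alternative holds.

\emph{Third row.} Here $N\le36$. We show that $i\notin J(q_D)$ for every gap $i$ of
$D$. By Lemma~\ref{lem:onezero} we may assume that the odd part $i_0$ of $i$ is one
of $9,17,19,21,25,33,35$. Unless $i_0=17$, we check that any $j$ violating $(*)$
would satisfy $i_0\preceq j$, contrary to Lemma~\ref{lem:order}.

Let $i_0\in\{9,19,21\}$. A violating $j$ has at most $\alpha(i_0)$ ones, and one of
them is at or above the leading position of $i_0$. It also has a zero among its last
$m+1$ digits. These conditions give $i_0\preceq j$. For $i_0=25$ a violating $j$
belongs to $\{26,28,32,33,34,36\}$, for $i_0=33$ to $\{34,36\}$, and for $i_0=35$ it
equals $36$. Again $i_0\preceq j$ in each case.

Finally, let $i_0=17$. As in the proof of Lemma~\ref{lem:upper} we reduce to
$i=17\notin D$. Then every $j\in D$ with $j>17$ has $\alpha(j)\ge3$, since otherwise
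$17\preceq j$. Let $F'$ be obtained by passing to the function fields of
$\langle1,y_0\rangle\otimes\langle1,y_1\rangle$ and
$\langle1,y_2\rangle\otimes\langle1,y_3\rangle$. Let $F''$ be obtained from $F'$ by
passing to the function fields of these $\pi_j$. Over $F''$ the form $q_D$ is Witt
equivalent to a form $\perp_{r\le16}y^r\langle1,c_r'\rangle$.

After multiplying $y_0,\ldots,y_3$ by squares in $F'$ we have $y_0+y_1=y_2+y_3=1$.
So the part with $r<16$ is defined over $k_0(y_0,y_2)$. By the Tsen--Lang theorem
this is a $C_3$-field, and anisotropic forms over it have dimension at most $8$.
Thus the anisotropic part of $(q_D)_{F''}$ has dimension at most $10$, and
$5\notin J((q_D)_{F''})$. By Lemma~\ref{lem:descent}(2) the same holds over $F'$.
Two applications of Lemma~\ref{lem:descent}(3) with $m=1$ lead from $5$ to $9$ and
from $9$ to $17$.
\end{proof}

The first row yields a sharp bound for the canonical $2$-dimension, which was
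computed for dimensions below $2^{n+1}$ in \cite[Corollary~1.2]{LSZ26}. The second
row gives an explicit list in the first dimension beyond that range.

\begin{cor}
Let $n\ge2$, and consider forms over all extensions of a field $k$ of characteristic
different from $2$.
\begin{enumerate}
\item The maximum of $\cdim_2X$ over all forms $q\in I^n$ of dimension $2N+2$ is the
sum of all $j\le N$ having at least $n-1$ ones in their binary expansion.
\item Forms from $I^n$ of dimension $2^{n+1}$ have exactly $2n+2$ different
$J$-invariants. These are the sets
$$
\{2^n-1-2^r\mid v\le r\le n-1\},\qquad0\le v\le n,
$$
and their unions with $\{2^n-1\}$.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Theorem~90.3]{EKM08} the number $\cdim_2X$ is the sum of the elements of
$J(q)$. So the first claim follows from the first row of Theorem~\ref{thm:table}.

The set $D_n(2^n-1)$ consists of the chain
$$
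2^n-1-2^{n-1}\preceq\ldots\preceq2^n-1-2\preceq2^n-1-1
$$
and the element $2^n-1$, which is not comparable with any member of the chain. Now
apply Lemma~\ref{lem:order} and the second row of Theorem~\ref{thm:table}.
\end{proof}

\end{document}
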